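\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\div}{{\rm div}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\ol}{\overline}

\begin{document}

\title{Four squares on curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a nonsingular affine curve of genus one over $\R$ with a
nonreal point at infinity. By a theorem of Scheiderer, every regular
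function that is nonnegative on $C(\R)$ is a sum of squares, with
uniform bounds on the degrees. We give a short proof of both
assertions at once. It uses only Riemann--Roch, the group law, and a
pigeonhole argument on a circle. The proof produces four squares, and
a degree bound given by a quotient of elliptic integrals. We then
show that this bound is optimal, which determines Scheiderer's
stability constant.
\end{abstract}

\maketitle

%===================================================================%

\section*{Introduction}

Let $C$ be an affine curve over $\R$ with $C(\R)$ compact. Lasserre's
method \cite{la} describes the convex hull of $C(\R)$ by a lifted
linear matrix inequality, provided that nonnegative functions on the
curve are sums of squares (\emph{saturation}) and that the degrees of
the squares can be controlled (\emph{stability}). The main theorem of
Scheiderer's paper \cite{sch:conv} asserts both properties for every
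nonsingular curve of genus one that has a nonreal point at infinity.

The proof in \cite{sch:conv} quotes saturation from \cite{sch:tams},
\cite{sch:mz}, and reaches stability in several steps. After a
reduction to two points at infinity, squares are subtracted from the
given function until only real zeros remain. The square classes of
nonnegative functions with only real zeros are known from
\cite{sch:tams} to be finite in number. Saturation supplies a
representation for one member of each class, and this is transported
to the other members. Today the subtraction and the counting of
classes can be replaced by the description of extreme rays through
$2$-torsion points, due to Baldi, Blekherman and Sinn \cite{bbs} and
to Kummer and Zalar \cite{kz}. This is the shortest earlier route
that we know. It gives squares of sections of twisted line bundles,
however, so a separate existence result and the transport step are
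still needed to arrive at squares in $\R[C]$. Scheiderer
\cite{sch:curves} has also proved stability in arbitrary genus. That
proof applies the archimedean local-global principle over
non-noetherian valuation rings, and it gives no explicit bounds.

Here we treat all nonnegative functions $f$ by one direct
construction, which needs no induction, no classification and no
Positivstellensatz. Write the curve as $y^2+q(x)=0$ with $q$ quartic.
Riemann--Roch gives a sequence of factorizations
$$(1+c_kx)\,f\>=\>g_k\ol g_k\qquad(k\in\Z)$$
with real numbers $c_k$ and complex functions $g_k$. The sign of
$c_k$ is determined by the position of a point on a circle, and
passing from $k$ to $k+1$ rotates this point through an angle which
does not depend on $f$. So we meet both $c_j\le0$ and $c_k\ge0$
within a bounded number of steps. A convex combination of these two
factorizations exhibits $f$ as a sum of four squares.

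Splitting the zeros of $f$ into conjugate halves is the classical
device behind the Fej\'er--Riesz theorem. Functions $g\ol g$ obtained
from Riemann--Roch also occur in \cite{sch:tams} and in
\cite{sch:conv} Lemma 2.7, where they are subtracted from $f$. To our
knowledge, the rotation and the averaging of two factorizations are
new.

Section~1 fixes notation, and the entire proof of the main theorem is
in Section~2. Section~3 recalls the consequence for convex hulls.
Section~4 is a supplement on which the proof does not depend. There
we show that our degree bound is the best possible. This gives a
formula for the stability constant, whose value was left open in
\cite{sch:conv}~4.8.

%-------------------------------------------------------------------%

\section{Notation and classical facts}

\begin{lab}
All curves are defined over $\R$, nonsingular, and irreducible
over~$\C$. A real rational function is \emph{psd} if it is
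nonnegative at every real point where it is defined. Since real
points are never isolated, it suffices to check this outside a finite
set. For an affine curve $C$, the preordering of sums of squares in
$\R[C]$ is \emph{saturated} if it contains every psd element of
$\R[C]$. It is \emph{stable} if to each finite-dimensional subspace
$V\subset\R[C]$ there corresponds a finite-dimensional subspace
$W\subset\R[C]$ such that all sums of squares lying in $V$ are sums
of squares of elements of~$W$.
\end{lab}

\begin{lab}\label{facts}
Let $X$ be a projective curve of genus one. Divisors are taken on
$X(\C)$, and a bar denotes complex conjugation of points, divisors
and functions. For $D=\ol D$ let $L(D)$ be the real vector space
consisting of $0$ and of all $f\in\R(X)^*$ with $\div(f)\ge-D$. Any
$g\in\C(X)^*$ with $\div(g)\ge-D$ has the form $g'+ig''$ with $g'$,
$g''\in L(D)$, and so $g\ol g$ is a sum of two squares of elements
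of $L(D)$.

We use two classical theorems. By Riemann--Roch, a divisor of degree
$d\ge1$ has a $d$-dimensional space of sections. By Abel's theorem,
the choice of an origin makes $X(\C)$ a complex torus, in which the
points of any principal divisor add up to zero. If the origin is
real, conjugation is an automorphism of this group.
\end{lab}

\begin{lab}\label{model}
Let $\infty$ be a nonreal point of $X$, and let $H$ be the divisor
$\infty+\ol\infty$. Then $L(H)$ has a basis $1,x$. The map $x\colon
X\to\P^1$ has degree two and four branch points, all of them finite.
Hence $C_0:=X\setminus\{\infty,\ol\infty\}$ has an equation
\begin{equation}\label{eqn}
y^2+q(x)\>=\>0
\end{equation}
with $q\in\R[x]$ separable of degree four. The leading coefficient of
$q$ is positive because $\infty$ is not real, and we make it~$1$.
Every monic separable quartic arises in this way.

For $d\ge0$ the space $L(dH)$ consists of the functions $a(x)+b(x)y$
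with $\deg(a)\le d$ and $\deg(b)\le d-2$. Following \cite{sch:conv},
for $0\ne f\in\R[C_0]$ we let $\delta(f)$ be the least $d$ with $f\in
L(dH)$, and we let $\theta(f)$ be the least $d$ for which $f$ is a
sum of squares of elements of $L(dH)$.
\end{lab}

%-------------------------------------------------------------------%

\section{Saturation and stability of sums of squares}

The result to be proved is the following (\cite{sch:conv} Theorems
2.1 and 2.13).

\begin{thm}[Scheiderer]\label{main}
\hfil
\begin{itemize}
\item[(a)]
If $C$ is an affine curve of genus one with a nonreal point at
infinity, the sums of squares in $\R[C]$ form a saturated and stable
preordering.
\item[(b)]
If the curve \eqref{eqn} has a real point, there is an integer
$N\ge1$ such that $\theta(f)\le N+\lceil\frac12\delta(f)\rceil$ for
all psd $0\ne f\in\R[C_0]$.
\end{itemize}
\end{thm}

\begin{lab}\label{circle}
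Keep the notation of \ref{model} and assume $X(\R)\ne\emptyset$. Let
$\alpha<\beta$ be the two extreme real roots of $q$. After
translating $x$ we have $\alpha<0<\beta$. Take $O=(\beta,0)$ as the
origin of $X(\C)$. All fibres of $x$ are linearly equivalent to $2O$,
so negation is the map $(x,y)\mapsto(x,-y)$. Therefore the closed
subgroup
$$G\>=\>\{P\in X(\C)\colon\ol P=-P\}$$
consists of $\infty$, $\ol\infty$ and the points $\bigl(\xi,\pm
i\sqrt{q(\xi)}\bigr)$ with $\xi\in\R$ and $q(\xi)\ge0$.

The points with $\xi\ge\beta$ form two conjugate branches that meet
in $O$. Together with $\infty$ and $\ol\infty$ they make up a closed
arc $\Gamma_+$ from $\ol\infty$ to $\infty$. In the same way the
points with $\xi\le\alpha$ give a closed arc $\Gamma_-$ with the same
end points. The rest of $G$ lies over a compact subset of
$(\alpha,\beta)$. Thus the circle $\Gamma=\Gamma_+\cup\Gamma_-$ is
the identity component of $G$, and so it is a group isomorphic to
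$\R/\Z$. Let $\mu\in(0,\frac12]$ be the length of the shorter of the
two arcs in $\R/\Z$, and put
$$N\>:=\>\Bigl\lceil\frac1{2\mu}\Bigr\rceil.$$
The difference $\infty-\ol\infty$ of the end points is $\pm\mu$ in
$\R/\Z$.
\end{lab}

\begin{thm}\label{four}
In the situation of \ref{circle}, let $D=\ol D$ be any divisor on
$X$. Every psd $f\in L(2D)$ is a sum of four squares of elements of
$L(D+NH)$.
\end{thm}

\begin{proof}
Let $f\ne0$. Being psd, $f$ has even order at each real point. So
$\div(f)+2D=E+\ol E$ with an effective divisor $E$, and $\deg(E)=
\deg(D)$. For every $k\in\Z$ the divisor $D-E+k\infty+(1-k)\ol\infty$
has degree one. By Riemann--Roch there are $g_k\in\C(X)^*$ and
$Q_k\in X(\C)$ with
\begin{equation}\label{gk}
\div(g_k)\>=\>Q_k+E-D-k\infty-(1-k)\ol\infty.
\end{equation}
The psd function $g_k\ol g_k/f$ has divisor $Q_k+\ol Q_k-H$, so it is
a nonzero element of $L(H)=\R+\R x$. It is nonnegative at $x=\alpha$
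and at $x=\beta$, hence positive in between. After scaling $g_k$ we
therefore have
\begin{equation}\label{fact}
(1+c_kx)\,f\>=\>g_k\ol g_k
\end{equation}
with $c_k\in\R$. If $c_k<0$ then $x(Q_k)=-1/c_k\ge\beta$; if $c_k>0$
then $x(Q_k)=-1/c_k\le\alpha$; and if $c_k=0$ then $Q_k\in\{\infty,
\ol\infty\}$. So $Q_k$ always lies on $\Gamma$, and
$$Q_k\in\Gamma_+\ \Rightarrow\ c_k\le0,\qquad
Q_k\in\Gamma_-\ \Rightarrow\ c_k\ge0.$$

By \eqref{gk} and Abel's theorem, the $Q_k$ form an arithmetic
progression in $\Gamma=\R/\Z$ with difference $\infty-\ol\infty=
\pm\mu$. Since $2N\mu\ge1$, the $2N$ points $Q_{1-N},\dots,Q_N$ leave
no gap longer than $\mu$. They therefore meet both of the closed arcs
$\Gamma_+$ and $\Gamma_-$, and we find $j$, $k\in\{1-N,\dots,N\}$
with $c_j\le0\le c_k$. Choose $t\in[0,1]$ with $tc_j+(1-t)c_k=0$.
Then \eqref{fact} gives
$$f\>=\>t\,g_j\ol g_j+(1-t)\,g_k\ol g_k.$$
By \eqref{gk}, the divisors of $g_j$ and $g_k$ are $\ge-D-NH$. So
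each of the two terms is a sum of two squares of elements of
$L(D+NH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (b) take $D=\lceil\frac12\delta(f)\rceil H$ in Theorem
\ref{four}.

For (a) let $X$ be the nonsingular completion of $C$, let $S$ be the
sum of all points at infinity, and let $\infty$ be a nonreal one
among them. A given finite-dimensional subspace $V\subset\R[C]$ lies
in $L(2mS)$ for some $m\ge0$. If $X(\R)\ne\emptyset$, Theorem
\ref{four} shows that every psd element of $V$ is a sum of squares
from $W=L(mS+NH)\subset\R[C]$. This is saturation and stability at
once.

If $X(\R)=\emptyset$ then $c:=\min q(\R)$ is positive. The
nonnegative quartic $q-c$ is a sum of two squares in $\R[x]$, so
$-1=\frac1c\bigl(y^2+(q-c)\bigr)$ is a sum of squares from $L(2H)$.
By the identity $4f=(f+1)^2-(f-1)^2$, every $f\in V$ is a sum of
squares from $W=L(2mS+2H)$.
\end{proof}

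\begin{rems}\label{rems}
\hfil
\smallskip

1.\
The regular differential $dx/y$ is translation invariant. So length
on $\Gamma$ is proportional to $|dx/y|$, which means
\begin{equation}\label{mu}
\mu\>=\>\frac{\min\{I_+,I_-\}}{I_++I_-},\qquad
I_+=\int_\beta^{+\infty}\frac{dx}{\sqrt{q(x)}},\quad
I_-=\int_{-\infty}^\alpha\frac{dx}{\sqrt{q(x)}}.
\end{equation}

2.\
It was known that four squares suffice in $\R[C_0]$ when degrees are
disregarded (see \cite{sch:conv} Remark 2.9). Theorem \ref{four}
achieves this number and the degree bound with one representation.
\smallskip

3.\
Over non-archimedean real closed fields, saturation can fail in genus
one \cite{sch:tams}. In the proof above, the archimedean axiom is
visible as the existence of an integer $N$ with $2N\mu\ge1$.
\end{rems}

%-------------------------------------------------------------------%

\section{Application: Convex hulls}

For completeness we recall how Theorem \ref{main} leads to lifted
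linear matrix inequalities. The construction is Lasserre's \cite{la},
applied as in \cite{sch:conv} Sect.~3.

\begin{cor}
Let $C$ be an affine curve of genus one with $C(\R)$ compact, and let
$\varphi=(\varphi_1,\dots,\varphi_n)$ with $\varphi_i\in\R[C]$. Then
$\conv\varphi(C(\R))\subset\R^n$ is a linear projection of the
solution set of a linear matrix inequality.
\end{cor}

\begin{proof}
By compactness no point at infinity is real, so Theorem \ref{main}(a)
applies. Let $V$ be the span of $1,\varphi_1,\dots,\varphi_n$. Choose
a subspace $W\supset V$ of $\R[C]$, with basis $w_1,\dots,w_r$, such
that all psd elements of $V$ are sums of squares from $W$. Consider
the linear forms $\lambda$ on the span of the products $w_iw_j$ for
which $\lambda(1)=1$ and the matrix $(\lambda(w_iw_j))_{i,j}$ is
positive semidefinite. The points $z=(\lambda(\varphi_1),\dots,
\lambda(\varphi_n))$ form a convex set, and point evaluations show
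that it contains $\varphi(C(\R))$. Conversely, if an affine-linear
function $F$ is nonnegative on $\varphi(C(\R))$, then $F(z)=\lambda
(F\circ\varphi)\ge0$. So each such $z$ lies in the compact convex set
$\conv\varphi(C(\R))$.
\end{proof}

%-------------------------------------------------------------------%

\section{Degree bounds: The exact constant}

\begin{lab}\label{setup}
We return to the situation of \ref{circle}, and write $l_1=x-\alpha$
and $l_2=\beta-x$. The \emph{stability constant} of $C_0$ is defined
in \cite{sch:conv} as $N_{C_0}=\theta(l_1l_2)$. Replacing $x$ by $-x$
if necessary, we assume that $\Gamma_+$ is the shorter arc. It
contains $O$ and is stable under negation, so in $\Gamma=\R/\Z$ we
have $\Gamma_+=[-\frac\mu2,\frac\mu2]$. The point $A=(\alpha,0)$ has
order two, so it corresponds to $\frac12$.

Throughout this section $p$ denotes one of the two polynomials $l_1$,
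$l_1l_2$, and $h\in\R[x]$ is defined by $ph=-q$. Thus $y^2=ph$.
\end{lab}

\begin{thm}\label{sharp}
With $I_\pm$ as in \eqref{mu} we have
$$N_{C_0}\>=\>N+1\>=\>1+\Bigl\lceil\frac{I_++I_-}{2\min\{I_+,I_-\}}
\Bigr\rceil.$$
In particular, the number $N$ from \ref{circle} is the least constant
for which Theorem \ref{main}(b) holds.
\end{thm}

So Theorem \ref{four} also yields the refined bound $\theta(f)\le
N_{C_0}-1+\lceil\frac12\delta(f)\rceil$ of \cite{sch:conv}
Corollary 2.17. We begin with a variant of Abel's classical argument
for the polynomial Pell equation.

\begin{lem}\label{pell}
Suppose that $1+cl_2=pa^2+hb^2$ with $c\ge0$ and $a$, $b\in\R[x]$,
where both terms on the right have degree $m$. Then $m\mu\ge1$.
\end{lem}

\begin{proof}
Put $g=pa+iby$, $e=\deg(p)$ and $d=\frac12(m+e)$. Then $\deg(pa)=d$
and $\deg(b)=d-2$, so $\div(g)+dH$ is effective of degree $m+e$. The
function $g\ol g=p\,(1+cl_2)$ has order $2$ at $A$ and order $2(e-1)$
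at $O$, and all its other zeros and poles lie on $\Gamma_+$. Hence
$$\div(g)+dH\>=\>A+(e-1)O+P_1+\cdots+P_m$$
with $P_1,\dots,P_m\in\Gamma_+$. By Abel's theorem, $\frac12$ is
congruent modulo $\Z$ to a sum of $m$ numbers from $[-\frac\mu2,
\frac\mu2]$. This forces $m\mu\ge1$.
\end{proof}

To get from sums of squares to single squares we move to the boundary
of a suitable cone. It is a familiar phenomenon that boundary points
of such cones need few squares, compare \cite{bl}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d=\theta(l_1l_2)$. Theorem \ref{four} gives $d\le N+1$, so we
have to show $(2d-2)\mu\ge1$. Let $K_n(p)$ be the cone of all
$sp+th$, where $s$, $t\in\R[x]$ are nonnegative on $\R$ and
$\deg(sp)$, $\deg(th)\le n$. Both $p$ and $h$ are positive on some
interval to the right of $\alpha$, so $s$ and $t$ remain bounded when
$sp+th$ does. Therefore $K_n(p)$ is closed.

We start as in \cite{sch:conv} Lemma 4.2. Let $p=l_1l_2$ and write
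$p=\sum_\nu(a_\nu+b_\nu y)^2$ with $\deg(a_\nu)\le d$ and
$\deg(b_\nu)\le d-2$. Then $p=\sum_\nu a_\nu^2+ph\sum_\nu b_\nu^2$.
Evaluation at $\alpha$ and $\beta$ shows that $p$ divides each
$a_\nu$, and division by $p$ gives $1\in K_{2d-2}(l_1l_2)$.

Now choose $n$ and $p\in\{l_1,l_1l_2\}$ with $1\in K_n(p)$ and with
$n$ minimal, so $n\le2d-2$. We claim $l_2\notin K_n(p)$. Indeed,
suppose $l_2=sp+th$. If $p=l_1l_2$ then $t(\beta)=0$, so $l_2^2$
divides $t$, and division by $l_2$ gives $1\in K_{n-1}(l_1)$. If
$p=l_1$ then $l_2$ divides $h$ and $l_2^2$ divides $s$, and division
by $l_2$ gives $1\in K_{n-1}(l_1l_2)$. Both contradict minimality.

Since $K_n(p)$ is a closed cone, it follows that there is a largest
$c\ge0$ with $\ell:=1+cl_2\in K_n(p)$. Write $\ell=sp+th$
accordingly. As $\ell$ vanishes at no complex root of $q$, neither
$s$ nor $t$ is zero. Since $\deg(h)\ge2$, the two terms $sp$ and $th$
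have the same degree $m$, and $2\le m\le n$. Let $a$ (resp.~$b$) be
the product of the factors $x-\xi$ over the distinct real zeros $\xi$
of $s$ (resp.~$t$). Then $a^2$ divides $s$ and $b^2$ divides $t$,
whence
\begin{equation}\label{count}
\deg(pa)+\deg(hb)\>\le\>4+\tfrac12\bigl(\deg(s)+\deg(t)\bigr)\>=\>
m+2.
\end{equation}
Moreover $pa$ and $hb$ are coprime. Indeed, a common root would be a
root of $\ell$, hence not of $q$. So it would be a root of both $a$
and $b$, and therefore a double root of $\ell$.

Assume that the inequality \eqref{count} is strict. The Chinese
remainder theorem then gives $u\in\R[x]$ of degree $\le m$ with
$u\equiv p$ (mod~$pa$) and $u\equiv l_2-h$ (mod~$hb$). The
polynomials $s_1=u/p$ and $t_1=(l_2-u)/h$ satisfy $s_1p+t_1h=l_2$. We
have $\deg(s_1)\le\deg(s)$, and $s_1=1$ at the real zeros of $s$. So
$s+\varepsilon s_1$ is nonnegative on $\R$ for small $\varepsilon>0$,
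and for the same reason so is $t+\varepsilon t_1$. This gives $\ell+
\varepsilon l_2\in K_n(p)$, against the choice of~$c$.

Hence equality holds in \eqref{count}, which means that $s$ and $t$
are positive constant multiples of $a^2$ and $b^2$. By Lemma
\ref{pell} we conclude $(2d-2)\mu\ge m\mu\ge1$.
\end{proof}

\begin{example}
Consider the degenerating family $C_\gamma$ ($\gamma>0$) of
\cite{sch:conv} Example 4.10, given by
$$q(x)\>=\>(x^2-1)\Bigl(\Bigl(x+1+\frac1\gamma\Bigr)^2+\frac3
{\gamma^2}\Bigr).$$
The estimate $N_{C_\gamma}\ge2+\frac12\sqrt\gamma$ was derived there
from Markov's inequality. Substitute $x=-1-v/\gamma$ in $I_-$ and let
$\gamma\to\infty$. By monotone convergence,
$$I_+\>\to\>\int_1^\infty\frac{dx}{(x+1)\sqrt{x^2-1}}\>=\>1,\qquad
\frac{I_-}{\sqrt\gamma}\>\to\>\kappa:=\int_0^\infty\frac{dv}
{\sqrt{2v(v^2-2v+4)}}.$$
So Theorem \ref{sharp} gives the exact growth $N_{C_\gamma}\sim
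\frac\kappa2\sqrt\gamma$, where $\kappa\approx2.157$.
\end{example}

%===================================================================%

\end{document}
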